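# Probing the fermionic Higgs portal at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute two-loop corrections to the precision constraints on the singlet-doublet completion of the fermionic Higgs portal $H^\dagger H\bar\chi\chi$. In the gaugeless limit, and for any ratio of the fermion masses, we obtain the complete two-loop matching onto the two dimension-6 operators with four Higgs fields and two derivatives. This gives the $T$ parameter at two loops, with all top-Yukawa and Higgs-quartic terms, and the $e^+e^-\to Zh$ cross-section at sixth order in the new Yukawa coupling $\kappa$. In the portal regime the new Yukawa term lowers $T$ by $5.8\%\times\kappa^2$. Combined with running, it moves the earlier FCC-ee projection for $\kappa=2$ from 8.5 TeV to about 6.6 TeV.

## 1 Introduction

The operator $H^\dagger H\bar\chi\chi$ can be generated by exchanging a singlet scalar or a vector-like fermion doublet. Fedderke, Lin and Wang [1] studied both possibilities at future $e^+e^-$ colliders. Their main result was a one-loop analysis of the doublet completion. They found that the $T$ parameter dominates the reach, which extends to doublet masses of 8.5 TeV for a Yukawa coupling $\kappa=2$.

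This reach requires a large coupling, and $T$ is proportional to $\kappa^4$. At $\kappa=2$, changing the renormalisation scale of the coupling by a factor of two changes the one-loop prediction by about 25%. Removing this ambiguity requires the next order.

To our knowledge, existing predictions for this model stop at one loop. This applies to the oblique parameters [2–4] and to the full computations of $\sigma_{Zh}$ by Freitas and Song [5] and by Marzo, Padovani and Rizzo [6]. Two-loop running in the Standard Model effective field theory (SMEFT) is now in use [7], but running does not determine matching constants.

Two-loop corrections to the $\rho$ parameter are known for chiral fermions [8, 9], for the third-generation Yukawa sector of the MSSM [10], and for two Higgs doublets [11]. Dawson and Furlan computed two-loop Yukawa effects of top partners on gluon fusion [12]. The closest work in approach is that of Haisch, Martellini and Stefanek [13], who matched the $Z_2$-symmetric scalar portal onto $S$ and $T$ at two loops. Here we carry out the two-loop matching for the fermionic completion. We use the gaugeless limit of Barbieri et al. [9] and the standard expansion in four-dimensional harmonics [14].

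Section 2 fixes the experimental inputs. We state the matching result in section 3.1, apply it to $T$ and $\sigma_{Zh}$ in sections 3.1.1 and 3.1.2, and derive it in section 3.2. Section 4 concludes. Appendix A evaluates the integrals, and Appendix B explains the infrared subtraction.

## 2 Experimental sensitivities

We keep the experimental assumptions of ref. [1], so that any change in a limit is due to the improved prediction. We use its LEP+SLD constraint and its most optimistic ILC, CEPC and FCC-ee scenarios. In the portal regime these limits are driven almost entirely by $T$. We therefore rescale them as limits on $T$ and perform no new fit.

## 3 Singlet-doublet UV completion

The model contains a Dirac singlet $\chi$ and a Dirac doublet $F\sim(\mathbf 1,\mathbf 2,+1/2)$:

$$
\mathcal L=\mathcal L_{\rm SM}+\bar\chi(i\gamma^\mu\partial_\mu-m)\chi+\bar F(i\gamma^\mu D_\mu-M)F-\kappa(\bar FH\chi+\text{h.c.}),\tag{3.1}
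$$

with $\mathcal L_{\rm SM}\supset-\lambda|H|^4$. We assume $M,m\gg v$ and work at dimension 6. The portal regime is $m\ll M$.

At two loops we set the gauge couplings to zero and retain $\kappa$, $\lambda$ and $y_t$. The coupling $\kappa$ is defined in the $\overline{\rm MS}$ scheme at the scale $\mu$. The masses are the real parts of the pole masses in the symmetric phase. This choice matters because the running singlet mass receives an additive correction proportional to $M$.

We write $\ell=1/16\pi^2$ and $x=m/M$. A tilde denotes the exchange $M\leftrightarrow m$.

### 3.1 Effective field theory approach

The relevant Warsaw-basis [15] terms are

$$
\mathcal L\supset C_{HD}|H^\dagger D_\mu H|^2+C_{H\Box}|H|^2\Box|H|^2+C_H|H|^6 .
$$

Our main result is

$$
\begin{aligned}
C_{HD}&=-\kappa^4\ell\left(f-\kappa^2\ell X_D-\lambda\ell Y_D\right),\\
2C_{H\Box}&=-\kappa^4\ell\left(\tilde f-\kappa^2\ell X_\Box-\lambda\ell Y_\Box\right)+12\kappa^2\lambda^2\ell^2\,\Pi_4 .
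\end{aligned}\tag{3.2}
$$

The one-loop function is

$$
M^2f=\frac{5-17x+x^2-13x^3}{3(1-x)^4(1+x)}-\frac{2x^3(4-x+x^2)\ln x^2}{(1-x)^5(1+x)^2},\tag{3.3}
$$

and the two-loop functions are

$$
\begin{aligned}
X_D&=-2D_a+D_b+D_c+(2\Pi_2-\partial_{\rm p})f, & Y_D&=4(b_u-b_s),\\
X_\Box&=-\tilde D_a+2\tilde D_b+D_c+D_d+(2\Pi_2-\partial_{\rm p})\tilde f, & Y_\Box&=Y_D+12\tilde b_u .
\end{aligned}\tag{3.4}
$$

The ingredients are defined in section 3.2. Appendix A gives the two-loop integrals for general masses in closed form, except for one term of $b_s$, which it reduces to a single integral of elementary functions. Table 1 lists the results in three regimes.

**Table 1.** Matching functions at $\mu=\mathcal M\equiv\max(M,m)$, in units of $1/\mathcal M^2$, with $\Lambda=|\ln x^2|$. The outer columns omit terms that vanish with the mass ratio.

| | $m\ll M$ | $m=M$ | $M\ll m$ |
|---|---|---|---|
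| $f$ | $\frac53$ | $\frac45$ | $2\Lambda-\frac{13}3$ |
| $X_D$ | $2+\frac{4\pi^2}3$ | $\frac{1396}{225}$ | $15\Lambda-58+\frac{10\pi^2}3$ |
| $Y_D$ | $\frac{20}9-\frac{4\pi^2}3$ | $\frac{38}{25}$ | $-2\Lambda^2-\frac{10}3\Lambda-\frac{232}9+\frac{16\pi^2}3$ |
| $\tilde f$ | $2\Lambda-\frac{13}3$ | $\frac45$ | $\frac53$ |
| $X_\Box$ | $22\Lambda-87+\frac{11\pi^2}3$ | $\frac{1916}{225}$ | $8\Lambda+24-\frac{10\pi^2}3$ |
| $Y_\Box$ | $-24\Lambda-\frac{778}9+\frac{50\pi^2}3$ | $\frac{76}{25}$ | $4\Lambda^2-\frac{52}3\Lambda-\frac{274}9+\frac{10\pi^2}3$ |
| $\Pi_4$ | $-\frac23$ | $-\frac15$ | $-\frac23$ |

At another scale, with $L=\ln(\mu^2/\mathcal M^2)$, one adds

$$
\delta(X_D,\,X_\Box,\,Y_D,\,Y_\Box)=L\,(7f,\ 7\tilde f,\ -6f,\ -12\tilde f).\tag{3.5}
$$

#### 3.1.1 Precision electroweak observables

A two-loop prediction also needs the one-loop matrix elements of the SMEFT. These are known in general [16]. We derive their gaugeless limit to fix the conventions.

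Write $H$ in polar form, with radial field $\phi=\bar v+h$ and $\langle h\rangle=0$. The charged and neutral Goldstone currents have kinetic coefficients

$$
\mathcal Z_+=\phi^2,\qquad \mathcal Z_0=\phi^2+\tfrac12C_{HD}\phi^4 .
$$

Let $v_+^2$ and $v_0^2$ be their loop-corrected values at zero momentum. Then $v_+^2=v^2\equiv1/(\sqrt2G_F)$ and $\rho=v_+^2/v_0^2$ [9].

Set $L_{t,h}=\ln(\mu^2/m_{t,h}^2)$. In $d=4-2\epsilon$ dimensions, the Higgs seagull and the Higgs-Goldstone bubble add to each coefficient

$$
\left(\frac{\mathcal Z''}2-\frac{\mathcal Z'^2}{d\,\mathcal Z}\right)\langle h^2\rangle,\qquad \langle h^2\rangle=-\ell m_h^2\left(\frac1{\bar\epsilon}+L_h+1\right).
$$

The quark loops add $6\ell m_t^2(L_t+\frac12)$ to $v_+^2$ and $6\ell m_t^2L_t$ to $v_0^2$. To the order needed,

$$
\begin{aligned}
v_+^2&=\bar v^2(1+\lambda\ell)+6\ell m_t^2\left(L_t+\tfrac12\right),\\
v_0^2-v_+^2&=\tfrac12C_{HD}\bar v^4\left[1-\lambda\ell(6L_h+3)\right]-3\ell m_t^2 .
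\end{aligned}
$$

The other operators generated at one loop do not affect this difference at fixed $m_t$. The operators multiplying $C_H$ and $C_{H\Box}$ preserve custodial symmetry, the Yukawa-like operator only shifts $m_t$, and the four-fermion operators need a further loop.

Defining $\alpha_eT=1/\rho_{\rm SM}-1/\rho$, we obtain

$$
\alpha_eT=-\frac{v^2}2C_{HD}(\mu)\left[1-y_t^2\ell(6L_t+3)-\lambda\ell(6L_h+5)\right].\tag{3.6}
$$

Equations (3.2) and (3.6) give the complete gaugeless two-loop $T$ parameter at dimension 6. In the portal regime,

$$
\boxed{
\begin{aligned}
\alpha_eT=\frac{5\kappa^4v^2}{96\pi^2M^2}\bigg\{1&-\frac{\kappa^2}{16\pi^2}\left[\frac{4\pi^2+6}5+7\ln\frac{\mu^2}{M^2}\right]-\frac{y_t^2}{16\pi^2}\left[3+6\ln\frac{\mu^2}{m_t^2}\right]\\
&-\frac{\lambda}{16\pi^2}\left[\frac{19}3-\frac{4\pi^2}5+6\ln\frac{M^2}{m_h^2}\right]\bigg\}.
\end{aligned}}\tag{3.7}
$$

The prefactor is the result of ref. [1]. At $\mu=M$ the new Yukawa term is $-0.0576\,\kappa^2$, or $-23\%$ for $\kappa=2$. For equal masses it is $-0.049\,\kappa^2$.

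To estimate the effect on the reach, we take $\kappa=\kappa(M)$ and exponentiate the $y_t$ and $\lambda$ terms. We use $y_t^2=0.73$ and $\lambda=0.10$, representative of their running values near 1 TeV. A one-loop limit $M_1$ then becomes the solution of

$$
M^2=M_1^2\,(1-0.0576\,\kappa^2)\exp\left[-0.063\ln(M/m_t)-0.015\right].\tag{3.8}
$$

**Table 2.** Lower limits on $M$ in TeV at 95% confidence for $m\ll M$: the values of ref. [1] → the values from eq. (3.8).

| | LEP+SLD | ILC | CEPC | FCC-ee |
|---|---|---|---|---|
| $\kappa=1$ | 0.675 → 0.62 | 1.2 → 1.1 | 1.8 → 1.6 | 2.0 → 1.8 |
| $\kappa=2$ | 2.9 → 2.3 | 5.3 → 4.2 | 7.7 → 6.0 | 8.5 → 6.6 |

At $\kappa=2$ the matching constant is as important as the running from $M$ to the weak scale. Table 2 omits two-loop gauge corrections. From the known anomalous dimensions [17], we estimate that their logarithms lower $T$ by a further 5–10%.

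#### 3.1.2 Higgsstrahlung

At order $\kappa^6v^2/M^2$ the cross-section receives two kinds of contribution. The two-loop coefficients (3.2) enter at tree level, and the one-loop coefficient $C_H\propto\kappa^6$ enters through one SMEFT loop.

For the first we use the result of ref. [1], $\Delta\sigma_{Zh}/\sigma_{Zh}\approx-v^2(b+0.83a)$. In our basis, with the cutoff absorbed, $a=-C_{HD}/2$ and $b=C_{HD}/2-2C_{H\Box}$.

For the second we use McCullough's result [18]: at $\sqrt s=240$ GeV, a fractional shift $\delta_h$ of the Higgs trilinear coupling changes $\sigma_{Zh}$ by the fraction $0.014\,\delta_h$. Here $\delta_h=-2v^4C_H/m_h^2$. The sum is

$$
\Delta\sigma_{Zh}/\sigma_{Zh}\approx v^2\left(2C_{H\Box}-0.085\,C_{HD}-0.108\,C_H\right).
$$

From eq. (3.10) below, $M^2C_H=-\frac43\kappa^6\ell$ for $m\ll M$ and $-\frac2{15}\kappa^6\ell$ for $m=M$. At $\mu=M$ this gives

$$
\frac{\Delta\sigma_{Zh}}{\sigma_{Zh}}\approx-\kappa^4\ell\,\frac{v^2}{M^2}\times
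\begin{cases}2\Lambda-4.5-\kappa^2\ell\,(22\Lambda-29), & m\ll M,\\ 0.73\,(1-14\,\kappa^2\ell), & m=M.\end{cases}\tag{3.9}
$$

The known one-loop terms containing gauge couplings are to be added. For equal masses the correction to the $\kappa^4$ term is $-9\%$ at $\kappa=1$ and about $-35\%$ at $\kappa=2$.

The one-loop logarithm $2\Lambda$ is absent from ref. [1], which neglected running between $M$ and $m$. It is contained in a full one-loop computation such as that of ref. [5].

### 3.2 Loop computation of the Wilson coefficients

We work in Euclidean space with a massless doublet $H$. Let $z=i\gamma\cdot k$ and $t=k^2=-z^2$, and define

$$
S_a=\frac1{z+a},\qquad P=S_mS_M,\qquad A=S_MP,\qquad B=S_mP .
$$

For a function $\varphi(z)=\varphi_0(t)+z\varphi_1(t)$, set

$$
\varphi^\gamma\equiv\gamma_\mu\varphi\gamma_\mu=\varphi(z)+3\varphi(-z),\qquad \langle\varphi\rangle\equiv\int_0^\infty dt\,t\,\varphi_0=\frac1{4\ell}\int_k{\rm tr}\,\varphi .
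$$

The two-loop integrals have the form

$$
\{U,V\}=\frac1{4\ell^2}\int_k\int_l\frac{{\rm tr}[U(k)V(l)]}{(k-l)^2}.
$$

We write $[U,V]$ for the same integral with denominator $(k-l)^4$, subtracted as in Appendix B.

Integrating out the fermions gives

$$
\Gamma=\sum_{n\ge1}\frac{\kappa^{2n}}n{\rm Tr}\,(S_mH^\dagger S_MH)^n .\tag{3.10}
$$

The $n=3$ term gives $C_H=-\frac43\kappa^6\ell\langle P^3\rangle$. Up to a constant, the $n=1$ term gives the Higgs self-energy

$$
-2\kappa^2\ell\left[(M+m)^2+p^2\right]\int_0^1dy\,\ln\frac{yM^2+(1-y)m^2+y(1-y)p^2}{\mu^2}.\tag{3.11}
$$

We call its $p^2$ and $p^4$ coefficients $\kappa^2\ell\,\Pi_2$ and $\kappa^2\ell\,\Pi_4$.

Write the quartic part of the effective action as $\frac12G\,[H^\dagger(p_2)H(p_1)][H^\dagger(p_4)H(p_3)]$, with $p_1+p_3=p_2+p_4$. We take complex null momenta, so that redundant operators drop out. Then

$$
G={\rm const}+2C_{HD}\,p_1\!\cdot p_4+4C_{H\Box}\,p_1\!\cdot p_2 .\tag{3.12}
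$$

We use three momentum configurations:

- **I:** $p_1=p_2=q$ and $p_3=p_4=q'$. The coefficient of $q\cdot q'$ is $2C_{HD}$.
- **II:** $p_1=p_4=q$ and $p_2=p_3=q'$. The coefficient is $4C_{H\Box}$.
- **III:** $p_1=-p_3=q$ and $p_2=-p_4=q'$. The coefficient is $4C_{H\Box}-2C_{HD}$.

In configuration I, the one-loop box is $\kappa^4\int_k{\rm tr}[S_mS_M(k+q)S_mS_M(k+q')]$. Using $\partial_\mu S_a=-iS_a\gamma_\mu S_a$ gives $f=\frac12\langle AA^\gamma\rangle$, which is eq. (3.3). In configuration II the external momenta flow through the singlet lines instead, which gives $\tilde f$.

#### 3.2.1 Yukawa corrections

At order $\kappa^6$ one contracts an $H$ with an $H^\dagger$ in the $n=3$ term of eq. (3.10). The nine contractions form three cyclic classes: a singlet self-energy, a doublet self-energy, and a diagram with three fermion propagators on each side of the scalar. Hypercharge forbids a one-loop Yukawa vertex correction. No irreducible two-loop four-Higgs diagram contains both a heavy fermion and a top quark.

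**Self-energies.** The propagators are shifted by $\delta S_m=2\kappa^2\ell S_m^2\Sigma_M$ and $\delta S_M=\kappa^2\ell S_M^2\Sigma_m$, where the factor 2 is an isospin trace. The $\overline{\rm MS}$ value of $\ell^{-1}\int_lS_a(l)/(k-l)^2$ is

$$
\Sigma_a(z)=\left(a-\frac z2\right)(L_a+2)-\frac{a^2}{2z}+\frac{(z+a)(z-a)^3}{2z^3}\ln\left(1-\frac{z^2}{a^2}\right),\tag{3.13}
$$

with $L_a=\ln(\mu^2/a^2)$. The remaining integral converges at order $q\cdot q'$, so it can be done in four dimensions.

For a general propagator $\psi(z)$ on the two lines carrying $q,q'$, and $\varphi(z)$ on the other two, the box function is

$$
f=\tfrac12\left\langle\varphi^2(d\psi/dz)^2+3\varphi(z)\varphi(-z)\,\psi_1^2\right\rangle .
$$

Varying $\varphi$ by $S_m^2\Sigma_M$ changes $f$ by $D_a$. Varying $\psi$ by $S_M^2\Sigma_m$, and integrating by parts with the measure $z^3dz$, changes it by $-D_b$. Here

$$
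D_a=\langle\Sigma_MS_mAA^\gamma\rangle,\qquad D_b=\left\langle\Sigma_mA^2\left[2S_m+2S_M+6(M+m)P(-z)\right]\right\rangle .\tag{3.14}
$$

In configuration II the two fermions exchange roles, while the isospin factor stays with the singlet self-energy. This gives the terms $-\tilde D_a+2\tilde D_b$ in $X_\Box$.

**The third diagram.** In configurations I and III it contributes $2\kappa^6\mathcal T$ to $G$, where

$$
\mathcal T=\int_k\int_l\frac{{\rm tr}[S_m(k-p_2)S_M(k)S_m(k-p_1)S_M(l+p_3)S_m(l)S_M(l+p_4)]}{(l-k+p_2+p_4)^2}.
$$

It has no subdivergence. In configuration I, the shifts $k\to k+q$ and $l\to l-q'$ remove the external momenta from the scalar line. In configuration III they are already absent. The respective coefficients of $\ell^2\,q\cdot q'$ are

$$
\begin{aligned}
D_c&=\{P\gamma_\mu P,\,P\gamma_\mu P\},\\
D_d&=-\{S_m^2B^\gamma,A\}-\{S_M^2A^\gamma,B\}-2\{S_m\gamma_\mu B,\,S_M\gamma_\mu A\}.
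\end{aligned}\tag{3.15}
$$

By eq. (3.12), they add $D_c$ to $X_D$ and $D_c+D_d$ to $X_\Box$.

**Normalisation and masses.** Normalising $H$ canonically multiplies the box by $1-2\kappa^2\ell\,\Pi_2$. Expressing it in pole masses multiplies it by $1+\kappa^2\ell\,\partial_{\rm p}$, where

$$
\partial_{\rm p}=2\,{\rm Re}\,\Sigma_M(-m)\frac\partial{\partial m}+{\rm Re}\,\Sigma_m(-M)\frac\partial{\partial M}.\tag{3.16}
$$

This completes $X_D$ and $X_\Box$.

#### 3.2.2 Higgs-quartic corrections

At order $\kappa^4\lambda$, two scalar lines join the box to the tree vertex $G=2\lambda$. Let $Q_s=p_1+p_3$, $Q_t=p_1-p_2$ and $Q_u=p_1-p_4$. Summing the isospin contractions gives

$$
\delta G=-4\lambda\kappa^4\ell^2\left[b_sQ_s^2+b_uQ_u^2+(3\tilde b_u+b_u)Q_t^2\right].\tag{3.17}
$$

Each $\kappa^4\ell^2b$ is the subtracted slope in $Q^2$ of the box integrated against the two scalar propagators. For $b_s$ the external legs sit at opposite corners of the box. For $b_u$ they are joined by a singlet line, and for $\tilde b_u$ by a doublet line. The factor 3 is the closed isospin trace plus the exchange contraction of the tree vertex. Using $Q_s^2+Q_t^2+Q_u^2=0$ gives $Y_D$ and $Y_\Box$ in eq. (3.4).

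Give the scalars momenta $p\pm Q/2$, and write the box, averaged over the direction of $p$, as $\kappa^4[g_0(p^2)+Q^2g_2(p^2)]$. Appendix B shows that

$$
\ell\,b={\rm FP}\!\int_0^\infty\frac{dp^2}{p^2}\left(g_2-\frac{\Box_pg_0}{32}\right)-\frac12g_0'(0),\tag{3.18}
$$

where FP is the finite part defined there.

For $b_u$, one side of the box is $S_M(k+Q/2)S_m(k-n)S_M(k-Q/2)$, with $n^2=-Q^2/4$ and $n\cdot Q=0$. The other side is $S_m$. The averaged second-order term of the first side is

$$
\frac{Q^2}{16}\left[S_M^2A^\gamma+AS_mS_m^\gamma-2AS_MS_M^\gamma\right],
$$

while

$$
-\tfrac12\Box A=S_M^2A^\gamma+A\left(S_mS_m^\gamma+2S_MS_M^\gamma+2P^\gamma\right).
$$

Inserting these in eq. (3.18),

$$
b_u=\tfrac12[R,S_m]+\tfrac12\langle P^2S_mS_m^\gamma\rangle,\qquad R=S_M^2A^\gamma+A(S_mS_m^\gamma+P^\gamma).\tag{3.19}
$$

For $b_s$, each side has the form $S_M(k+p_i/2)S_m(k-p_i/2)$. With $J_\mu=(\partial_\mu S_M)S_m-S_M\partial_\mu S_m$, the integral in eq. (3.18) contributes $\frac18[J_\mu,J_\mu]+\frac18[\partial_\mu P,\partial_\mu P]$ to $b_s$. The cross terms cancel, leaving

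$$
b_s=-\tfrac14(W+\tilde W)+\tfrac12\left\langle P^2(S_mS_m^\gamma+S_MS_M^\gamma+P^\gamma)\right\rangle,\qquad W=[S_m\gamma_\mu P,\,S_m\gamma_\mu P].\tag{3.20}
$$

At order $\kappa^2\lambda^2$, the self-energy (3.11) is inserted in a scalar bubble. The angular average of the other propagator is $1/\max(p^2,Q^2)$, so the $Q^2$ term of the bubble shifts by $\kappa^2\ell^2\Pi_4Q^2$. The bubbles enter $G$ with weights $-4\lambda^2(1,4,1)$ in the $(s,t,u)$ channels. This gives the last term of eq. (3.2).

#### 3.2.3 Cross-checks

1. **One-loop limit.** At small $x$, $3M^2f=5-2x-15x^2+\dots$, and the non-logarithmic part of $3M^2\tilde f$ is $-13-38x-105x^2+\dots$. These reproduce $C_{(4,2),B}$ and $C_{(4,2),C}-C_{(4,2),A}$ of ref. [1].

2. **Scale dependence.** The logarithms (3.5) agree with $d\ln\kappa^4/d\ln\mu^2=\ell(7\kappa^2+6y_t^2)$ and with the SMEFT equations [17]
$$
\frac{d\ln C_{HD}}{d\ln\mu^2}=\ell(6y_t^2+6\lambda),\qquad \frac{d\ln C_{H\Box}}{d\ln\mu^2}=\ell(6y_t^2+12\lambda).
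$$

3. **Momentum routing.** Configuration III with $q=q'$ off shell can also be evaluated after shifting both loop momenta by $q$. Equating the two evaluations gives
$$
2D_d+D_c=-\Big(\{S_m^2B^\gamma+B(S_MS_M^\gamma-2S_mS_m^\gamma),A\}+(M\leftrightarrow m)\Big)-12\int_0^\infty\! ds\,s\,\Xi_3\tilde\Xi_3 ,
$$
where $\Xi_3$ is the third tail of $S_m\gamma_\mu B$ in Appendix A. In units of $1/M^2$, both sides equal $4$ for $m=M$, and both equal $16\Lambda+\frac{110}3-8\pi^2$ for $m\ll M$. This tests the finite constants.

4. **Portal logarithm.** For $m\ll M$, the logarithm in $2C_{H\Box}$ at $\lambda=0$ must be $-2\ell c_5^2\Lambda$, where $c_5$ is the coefficient of the portal operator. Its one-loop vertex, Higgs-field, singlet-field and pole-mass corrections give $c_5=(\kappa^2/M)[1-(2+1+\frac32+1)\kappa^2\ell]$. This reproduces the term $22\Lambda$ in $X_\Box$.

## 4 Conclusions

We have matched the singlet-doublet completion of the fermionic Higgs portal onto $C_{HD}$ and $C_{H\Box}$ at two loops, in the gaugeless limit and for an arbitrary mass ratio. The result gives the two-loop $T$ parameter and the $\kappa^6$ term of the Higgsstrahlung cross-section. It also cancels the leading scale dependence of the one-loop predictions.

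With $\kappa$ defined at the doublet mass, the corrections reduce both signals. For $\kappa=2$, the one-loop electroweak limits on the doublet mass fall by about 20%, and roughly half of this shift comes from the new matching constant.

We have not computed the two-loop terms containing gauge couplings, which include the correction to $S$, or the non-universal $Zb\bar b$ vertex. Dimension-8 effects are also omitted and will matter for masses near the weak scale.

## A Evaluation of the two-loop integrals

### A.1 Angular integration

The product $\varphi\gamma_\mu\psi$ decomposes into four-dimensional harmonics:

$$
\varphi\gamma_\mu\psi=\xi_1\gamma_\mu+i\xi_2k_\mu+\tfrac i2\xi_3(\gamma\!\cdot\! k\,\gamma_\mu-\gamma_\mu\gamma\!\cdot\! k)-2\xi_4\left(k_\mu\gamma\!\cdot\! k-\tfrac t4\gamma_\mu\right),
$$

$$
\xi=\left(\varphi_0\psi_0+\tfrac t2\varphi_1\psi_1,\ \ \varphi_1\psi_0+\varphi_0\psi_1,\ \ \varphi_1\psi_0-\varphi_0\psi_1,\ \ \varphi_1\psi_1\right).
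$$

These components have degrees $j=(0,1,1,2)$ and trace weights $c=(4,-1,3,3)$. A function $\varphi(z)$ has components $(\varphi_0,\varphi_1)$, with $j=(0,1)$ and $c=(1,-1)$.

Let $t_<$ and $t_>$ be the smaller and larger of $k^2$ and $l^2$. On a harmonic of degree $j$, the kernels $(k-l)^{-2}$ and $(k-l)^{-4}$ average to

$$
\frac{(t_</t_>)^{j/2}}{(j+1)\,t_>}\qquad\text{and}\qquad\frac{(t_</t_>)^{j/2}}{t_>(t_>-t_<)}.
$$

Define the tails $\Xi_i(s)=\int_s^\infty\xi_i\,dt$. Then

$$
\{U,V\}=\sum_ic_i\int_0^\infty ds\,s^{j_i}\,\Xi_i^U\Xi_i^V,\qquad [U,V]=\sum_ic_i\int_0^\infty ds\,s^{j_i+1}\left(\xi_i^U\mathcal J\xi_i^V+\xi_i^V\mathcal J\xi_i^U\right).\tag{A.1}
$$

To find the operator $\mathcal J$, give the scalar a small mass $m_0$. Near $t=s$ this replaces $|t-s|$ by $[(t-s)^2+4sm_0^2]^{1/2}$. Subtracting $\ln(\mu^2/m_0^2)$, as prescribed in Appendix B, gives

$$
\mathcal J\xi(s)=-\int_s^\infty dt\,\xi'(t)\ln\frac{t-s}{\mu\sqrt s},\qquad \mathcal J\frac1{(s+a^2)^n}=\frac1{(s+a^2)^n}\left[\ln\frac{s+a^2}{\mu\sqrt s}-\sum_{i=1}^{n-1}\frac1i\right].\tag{A.2}
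$$

### A.2 The functions $D_a$, $D_b$ and $[R,S_m]$

A product $S_{b_1}\cdots S_{b_n}$ is $(-1)^{n-1}$ times the divided difference of $S_b$ at $b_1,\dots,b_n$. Also $S_b(-z)=-S_{-b}(z)$. It is therefore enough to integrate a single $S_b$ with a cutoff, dropping the polynomials in $b$ that the divided differences annihilate. In this sense $\langle S_b\rangle=b^3\ln b^2$.

For a large cutoff $t_0$,

$$
\int_0^{t_0}dt\,\frac{\ln(1+t/a^2)}{t+b^2}=\frac12\ln^2\frac{t_0}{a^2}+{\rm Li}_2\left(1-\frac{b^2}{a^2}\right).
$$

With eqs. (3.13) and (A.1), this gives for $\langle\Sigma_aS_b\rangle$ and $[S_a,S_b]$ respectively

$$
\begin{aligned}
K_a(b)&=\frac{b^2}2\left[a^2+b(2a+b)(L_a+2)\right]\ln\frac{b^2}{a^2}+\frac{(b-a)(a+b)^3}2\,{\rm Li}_2\left(1-\frac{b^2}{a^2}\right),\\
N_a(b)&=\left(b^2+\frac{b^3L_a}{b-a}\right)\ln\frac{b^2}{a^2}+\frac{a^3+b^3}{b-a}\,{\rm Li}_2\left(1-\frac{b^2}{a^2}\right).
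\end{aligned}
$$

Write $K[\dots]$ for a divided difference, and $b^{(n)}$ for an argument repeated $n$ times. Then

$$
\begin{aligned}
D_a={}&K_M[M^{(4)},m^{(3)}]-3K_M[M^{(2)},(-M)^{(2)},m^{(2)},-m],\\
D_b={}&2K_m[M^{(4)},m^{(3)}]+2K_m[M^{(5)},m^{(2)}]-6(M+m)K_m[M^{(4)},-M,m^{(2)},-m],\\
[R,S_m]={}&N_m[M^{(4)},m]+N_m[M^{(3)},m^{(2)}]+N_m[M^{(2)},m^{(3)}]-3N_m[M^{(2)},(-M)^{(2)},-m]\\
&-3N_m[M^{(2)},m^{(2)},-m]+3N_m[M^{(2)},-M,m,-m].
\end{aligned}\tag{A.3}
$$

For $m=0$ and $\mu=M=1$, eq. (3.14) can also be integrated directly:

$$
\begin{aligned}
D_a&=\int_0^\infty dt\,\frac{4(1-t)(\Sigma_M)_0+2(1+6t+t^2)(\Sigma_M)_1}{(1+t)^4}=\frac{28}3-\pi^2,\\
D_b&=2\int_0^\infty dt\,\frac{(1-t)^3\ln t}{(1+t)^5}=-\frac43 .
\end{aligned}
$$

Both values agree with the limit of eq. (A.3).

### A.3 The functions $D_c$, $D_d$ and $W$

Define

$$
\delta=M-m,\quad\sigma=M+m,\quad u=\frac1{s+m^2},\quad w=\frac1{s+M^2},\quad E=\frac{\ln(u/w)}{\sigma\delta}.
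$$

Partial fractions give the tails

$$
\begin{aligned}
P\gamma_\mu P:\ \ &\delta^2\Xi=\Big(\tfrac12[m^2u+M^2w+(\delta^2-2mM)E],\ \ 2(\sigma E-mu-Mw),\ \ 0,\ \ u+w-2E\Big),\\
S_m\gamma_\mu B:\ \ &\delta^2\Xi=\Big(\tfrac12[\delta m^3u^2-m^2u+M(2m-M)E],\ \ \sigma(u-E)-2\delta m^2u^2,\\
&\qquad\qquad\delta\,(u-E),\ \ \delta mu^2-u+E\Big),\\
A:\ \ &\delta\,\Xi=\big(m\sigma E-2M^2w,\ \ 2Mw-\sigma E\big),\\
S_m^2B^\gamma:\ \ &\delta^3\Xi=\Big(M\big(\sigma+\tfrac{3\delta^2}\sigma\big)(u-E)-2\delta m^2(2M-m)u^2+\tfrac83\delta^2m^4u^3,\\
&\qquad\qquad\big(\tfrac{3\delta^2}\sigma-\sigma\big)(u-E)+2\delta mMu^2-\tfrac83\delta^2m^3u^3\Big).
\end{aligned}
$$

The remaining tails follow from $M\leftrightarrow m$. In eq. (A.1) the terms in $E^2$ are integrated by parts using $E'=-uw$. The only non-elementary integrals left are $\int_0^\infty wE\,ds={\rm Li}_2(1-x^2)/(\sigma\delta)$ and its mirror image. We find

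$$
\begin{aligned}
M^2(1-x)^4D_c={}&14+4x+14x^2+\frac{16x^2\ln x^2}{1-x^2}+\mathcal E[r_c],\\
M^2(1-x)^4D_d={}&\frac{34-32x+34x^2}3-\frac{(8-6x-12x^2-6x^3+8x^4)\ln x^2}{1-x^2}+\mathcal E[r_d],
\end{aligned}\tag{A.4}
$$

where

$$
\mathcal E[r]=\frac{r(x)\,{\rm Li}_2(1-x^2)+x^6\,r(1/x)\,{\rm Li}_2(1-x^{-2})}{(1-x^2)^2},
$$

$$
r_c=-4-24x+60x^2,\qquad r_d=-22+42x-24x^2+24x^3-18x^4+6x^5 .
$$

Both right-hand sides of eq. (A.4) vanish to fourth order at $x=1$, as they must. The resulting limits agree with a direct integration at equal masses.

Finally, $W$ is the second integral of eq. (A.1), with both arguments given by

$$
\xi=\frac1\delta\Big(\tfrac12[m^2u^2+M(M-2m)uw],\ \ \sigma uw-2mu^2,\ \ \delta\,uw,\ \ u^2-uw\Big).\tag{A.5}
$$

For $M\ll m$ one may set $M=0$ in the integrand. For $M=m=1$ the components become $(u^3,\,u^2-4u^3,\,u^2,\,2u^3)$.

For $m\ll M=\mu=1$, split the integral at $m^2\ll\eta\ll1$ and set $y=\ln(\eta/m^2)$. The two regions give

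$$
\begin{aligned}
s<\eta:\quad&-\Lambda\left(4y-\tfrac{20}3\right)+2y^2-6y+\tfrac{2\pi^2}3-\tfrac{13}9,\\
s>\eta:\quad&-2\ln^2\eta+6\ln\eta+\pi^2-4,
\end{aligned}
$$

and their sum is independent of $\eta$.

Table 3 collects the limiting values. Inserting them in eqs. (3.4), (3.19) and (3.20) gives table 1. The terms enhanced by a power of the mass ratio cancel, as expected when pole masses are used.

**Table 3.** Ingredients of the matching at $\mu=\mathcal M=1$.

| | $m\ll M$ | $m=M$ | $M\ll m$ |
|---|---|---|---|
| $\Pi_2$ | $1$ | $-\frac43$ | $1$ |
| $D_a$ | $\frac{28}3-\pi^2$ | $\frac7{25}$ | $-5$ |
| $D_b$ | $-\frac43$ | $-\frac{56}{75}$ | $-4x+7\Lambda-\frac{215}3+4\pi^2$ |
| $D_c$ | $14-\frac{2\pi^2}3$ | $\frac{98}{45}$ | $14-\frac{2\pi^2}3$ |
| $D_d$ | $8\Lambda+\frac{34-11\pi^2}3$ | $\frac{41}{45}$ | $8\Lambda+\frac{34-11\pi^2}3$ |
| $\partial_{\rm p}f$ | $-\frac{14}3$ | $-\frac{112}{15}$ | $-4x-4\Lambda+\frac53$ |
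| $\partial_{\rm p}\tilde f$ | $-\frac8x+4\Lambda-\frac{104}3$ | $-\frac{28}3$ | $-\frac{22}3$ |
| $[R,S_m]$ | $\Lambda^2-\frac\Lambda3-\frac{64}9-\frac{\pi^2}3$ | $\frac{49}{75}$ | $-4\Lambda-\frac{136}9+3\pi^2$ |
| $W$ | $-2\Lambda^2+\frac{2\Lambda}3-\frac{49}9+\frac{5\pi^2}3$ | $-\frac{52}{75}$ | $\frac{167}9-\frac{7\pi^2}3$ |
| $\langle P^2S_mS_m^\gamma\rangle$ | $\frac{19}3-2\Lambda$ | $-\frac25$ | $\frac13$ |
| $\langle P^2P^\gamma\rangle$ | $-2$ | $-\frac25$ | $-2$ |

## B A clarification on the infrared subtraction

The diagrams of section 3.2.2 contain infrared logarithms that belong to the SMEFT. Removing them in the $\overline{\rm MS}$ scheme leaves a finite rational term, which we derive here.

Let $\tau=p^2$. Expanding the two scalar propagators and averaging over angles, the coefficient of $Q^2$ is

$$
\int_p\left[\frac{g_2(\tau)}{\tau^2}-\left(\frac12-\frac1d\right)\frac{g_0(\tau)}{\tau^3}\right].
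$$

In the full theory this is ultraviolet finite once the box is renormalised, so we may set $d=4$. In the SMEFT the box is replaced by its quadratic Taylor polynomial. The two integrands have the same singular terms at small $\tau$, so both can be restricted to $\tau>\eta$, with $\eta\to0$ in the difference.

The SMEFT integral follows from

$$
\int_{p^2>\eta}\frac1{p^4}=\ell\left(\frac1{\bar\epsilon}+\ln\frac{\mu^2}\eta+1\right),\qquad\frac12-\frac1d=\frac14-\frac\epsilon8+O(\epsilon^2).
$$

Subtracting its $\overline{\rm MS}$ value from the full theory gives

$$
\ell\,b={\rm FP}\!\int\frac{d\tau}\tau\left[g_2-\frac{g_0(\tau)-g_0(0)}{4\tau}\right]-\frac{g_0'(0)}8,\tag{B.1}
$$

where

$$
{\rm FP}\!\int\frac{d\tau}\tau\,g\equiv\lim_{\eta\to0}\left[\int_\eta^\infty\frac{d\tau}\tau\,g-g(0)\left(\ln\frac{\mu^2}\eta+1\right)\right].
$$

Equivalently, one gives the scalar a small mass $m_0$ and subtracts $g(0)\ln(\mu^2/m_0^2)$. This is the prescription that defines $[U,V]$.

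Since $\Box_pg_0=4\tau g_0''+8g_0'$, integration by parts gives

$$
{\rm FP}\!\int\frac{d\tau}\tau\,\frac{g_0(\tau)-g_0(0)}\tau=\frac18\,{\rm FP}\!\int\frac{d\tau}\tau\,\Box_pg_0+\frac32g_0'(0).
$$

Inserting this in eq. (B.1) yields eq. (3.18).
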